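# The slab theorem is local and does not need finite topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collin, Hauswirth and Rosenberg proved that a properly immersed minimal surface of finite topology in a slab of $\mathbb H^2\times\mathbb R$ of height less than $\pi$ has multigraph ends. We replace the slab by a sharp local condition at infinity, and finite topology by finite genus. Both improvements also hold in $\mathbb E(-1,\tau)$. At the critical height $\pi$ we show that the only obstruction is a parabolic catenoid appearing at infinity. Finally, with no topological hypothesis and in every dimension, we prove sharp volume growth and finiteness of the number of ends.

## 1. Introduction

Let $\mathbb E=\mathbb E(-1,\tau)$ be the simply connected homogeneous space with a Killing submersion $\Pi:\mathbb E\to\mathbb H^2$ of bundle curvature $\tau$. The case $\tau=0$ is $\mathbb H^2\times\mathbb R$. Put
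$$\ell=\pi\sqrt{1+4\tau^2}.$$
In the cylinder model $\mathbb D\times\mathbb R$, let $t$ be the height, and let $\partial_\infty\Sigma\subset\mathbb S^1\times\mathbb R$ be the set of ideal accumulation points of a surface $\Sigma$. Let $\nu$ be the vertical component of the unit normal.

An end is a *multigraph* if it has a representative on which $\nu\neq0$ and $\Pi$ is a finite covering of the exterior of a disc. Surfaces need not be connected, and a compact boundary may be empty. A surface has *genus zero* if each component embeds in the plane. It has *finite genus* if it has genus zero outside a compact set.

### Known results

Annular ends of properly immersed minimal surfaces are known to be multigraphs in the following situations.

* $\tau=0$ and the surface lies in a slab of height less than $\pi$ (Collin–Hauswirth–Rosenberg [CHR]).
* The surface lies in a *generalized slab* (Lima [L]). This is a region $\mathcal R$ between two disjoint bounded entire graphs with $|\nu|$ bounded below, carrying a $C^1$ family of mutually isometric compact minimal annuli $C(p)\ni p$, $p\in\mathcal R$. Each annulus has one boundary curve above $\mathcal R$ and one below.
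* $\tau=0$ and the asymptotic boundary is a continuous graph, or lies between two $C^{2,\alpha}$ graphs at vertical distance less than $\pi$ (Ferrer–Martín–Mazzeo–Rodríguez [FMMR, §3]).
* The surface lies between a suitable bounded entire minimal graph and its vertical translate by less than $\ell$ (Castro-Infantes [C, Theorem 1.3]).

Embedded ends are then graphs. In [CHR, L, C] it is also shown that an embedded surface of finite topology with one end is an entire graph. A related local non-existence theorem with threshold $\pi$ is due to Sa Earp and Toubiana [ST].

All four results assume that the end is an annulus, and all confine the whole end between two graphs. In $\mathbb H^2\times\mathbb R$, finite genus does not imply finite topology [R].

### New results

**Theorem 1 (local slab theorem).** *Let $\Sigma\subset\mathbb E$ be a properly immersed minimal surface of finite genus with compact boundary. Let $P\in\partial_\infty\Sigma$ lie on no vertical segment of length $\ell$ contained in $\partial_\infty\Sigma$. Then, in a neighbourhood of $P$, the surface consists of finitely many graphs over a common domain, with $|\nu|$ bounded away from zero.*

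When this conclusion holds we say that $\Sigma$ is *graphical at $P$*. Nothing is assumed about the number of ends, the height, or the regularity of $\partial_\infty\Sigma$.

**Theorem 2.** *Let $\Sigma\subset\mathbb E$ be a properly immersed minimal surface of finite genus, with compact boundary and bounded height. Suppose that $\partial_\infty\Sigma$ contains no vertical segment of length $\ell$, or that $\Sigma$ lies in a generalized slab. Then:*

1. *$\Sigma$ has finite topology, and every end is a multigraph with $|\nu|$ bounded away from zero.*
2. *If $\Sigma$ is embedded, every end is a graph.*
3. *If $\Sigma$ is embedded, has no boundary and has one end, it is an entire graph.*

This extends all four results above. The next theorem covers the closed slab of height exactly $\pi$. In upper half-plane coordinates $(x,y)$ on $\mathbb H^2$, the *parabolic catenoid* of Hauswirth and Daniel is the minimal surface
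$$\mathcal P=\{y=\sin t,\ 0<t<\pi\}.$$

**Theorem 3 (critical height).** *Let $\Sigma\subset\mathbb H^2\times\mathbb R$ be a properly immersed minimal surface of finite genus, with compact boundary and bounded height. Suppose that $\partial_\infty\Sigma$ contains no vertical segment longer than $\pi$. Then exactly one of the following holds.*

*(i) The conclusions of Theorem 2 hold.*

*(ii) After a vertical translation of $\Sigma$, there are discs $B_j\subset\mathbb H^2$ leaving every compact set, components $D_j$ of the part of $\Sigma$ over $B_j$, and isometries $g_j$ of $\mathbb H^2$, such that the discs $g_j(B_j)$ exhaust $\mathbb H^2$ and the surfaces $g_j(D_j)$ converge to a closed set $Z$ with*
$$\mathcal P\subset Z\subset\{y\le\sin t,\ 0<t<\pi\}.$$

The convergence in (ii) is local Hausdorff convergence. Smooth convergence is not claimed.

**Theorem 4 (arbitrary topology).** *Let $n\ge2$, and let $\Sigma\subset\mathbb H^n\times\mathbb R$ be a noncompact properly immersed minimal hypersurface with compact boundary and bounded height. Suppose that $\partial_\infty\Sigma$ contains no vertical segment of length $\pi/(n-1)$. Then $\Sigma$ has finitely many ends. Moreover, if $r$ is the distance to a point of $\mathbb H^n$, there are $c,C>0$ such that for large $R$*
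$$c\,e^{(n-1)R}\le\operatorname{vol}(\Sigma\cap\{r\le R\})\le C\,e^{(n-1)R}.$$

Theorem 2 can be applied to a representative of a single end. So in the setting of [CHR] we obtain: **every properly immersed minimal surface in a slab of height less than $\pi$ has finitely many ends, and each end either is a multigraph or has infinite genus.** The thresholds in all four theorems are sharp (§8).

Dragging compact annuli, and comparing with a tangent translation-invariant surface, are ideas from [CHR], who credit Colding and Minicozzi for the use of catenoids. The main new step in Theorem 1 is a pigeonhole argument on separating curves, which replaces the hypothesis that the end is an annulus. Theorem 4 has Euclidean antecedents in the area estimates of [CKMR] and the volume doubling theorem of [CM], but its proof does not use them.

## 2. Preliminaries

### Coordinates and localization

We use the half-space model, with $z=x+iy$, $y>0$, and metric
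$$\frac{dx^2+dy^2}{y^2}+\omega^2,\qquad \omega=dt-2\tau\,\frac{dx}{y}.$$
The change from the cylinder model adds to $t$ a bounded function of $z$ that is continuous on $\{y\ge0\}$ [C, §2]. We may therefore put any given ideal point at $z=0$ without affecting boundedness of the height or the lengths of vertical segments over that point.

The *standard isometries* are the maps $(z,t)\mapsto(\lambda z+x_0,t+t_0)$ with $\lambda>0$. They act transitively and preserve the orthonormal coframe $dx/y,\ dy/y,\ \omega$.

For $U\subset\mathbb H^2$ open, a *surface over $U$* is a minimal surface without boundary that is properly immersed in $\Pi^{-1}(U)$. For $V\subset U$ open, $\Sigma_V$ denotes the preimage of $V$ in the abstract surface $\Sigma$. Its components are the *pieces over $V$*, and each is a surface over $V$. A *box* is a set $\{|x|<4\varepsilon,\ 0<y<\varepsilon\}$.

Let $\Sigma$ be properly immersed with compact boundary, and let $P=(0,t_0)\in\partial_\infty\Sigma$. Suppose the maximal vertical segment of $\partial_\infty\Sigma$ through $P$ is $\{0\}\times[a_0,b_0]$, possibly a point. There are $a<a_0$ and $b>b_0$, arbitrarily close to $a_0$ and $b_0$, with $(0,a),(0,b)\notin\partial_\infty\Sigma$. Over a sufficiently small box $U$, the surface misses the levels $t=a$ and $t=b$ and has no boundary. Hence
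$$\Sigma'=\Sigma_U\cap\{a<t<b\}\tag{2.1}$$
is a surface over $U$. If $\Sigma$ has finite genus and $U$ is small, then $\Sigma'$ has genus zero.

### Intersections of minimal surfaces

We use three standard facts.

* Two minimal surfaces tangent at a point either coincide near it, or each is divided near the point into at least four sectors lying alternately on the two sides of the other.
* *Continuation.* Let $D$ be minimal and properly immersed without boundary in an open set $\Omega$. A connected minimal surface in $\Omega$ that shares an open subset with $D$ is contained in $D$.
* $\mathbb E$ contains no closed minimal surface, because it is foliated by the minimal planes $x=\text{const}$.

The following is a weak form of the Dragging Lemma of [CHR].

**Lemma 5.** *Let $D$ be minimal and properly immersed without boundary in an open set $\Omega$. Let $A_s\subset\Omega$, $0\le s\le1$, be a continuous family of compact connected minimal surfaces whose boundaries are nonempty and disjoint from $D$. Then $D$ meets all of the $A_s$ or none.*

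*Proof.* The set of $s$ with $A_s\cap D\ne\emptyset$ is closed, by properness. At an intersection point the two surfaces cannot coincide locally, since continuation would force $D$ to meet $\partial A_s$. So $A_s$ contains a short arc passing from one side of a small disc of $D$ to the other. This persists for nearby $s$, so the set is also open. ∎

### Coarse lifting

Write $N_L(c)$ for the open $L$-neighbourhood of a path $c:[0,1]\to\mathbb H^2$.

**Definition.** A surface $\Sigma$ over $U$ has *coarse lifting* with constant $L$ if the following holds. Whenever $N_L(c)\subset U$ and $p\in\Sigma$ lies over $c(0)$, the piece over $N_L(c)$ containing $p$ has a point over the ball $B(c(1),L)$.

**Lemma 6.** *A surface over $U$ has coarse lifting if it lies in $\{a\le t\le b\}$ with $b-a<\ell$, or in a generalized slab.*

*Proof.* By [C, Proposition 4.1], if $0<b'-a'<\ell$, there is a compact minimal annulus $A$ in the half-space model with one boundary curve in $\{t=a'\}$ and the other in $\{t=b'\}$. For $\tau=0$ one can take a truncated catenoid.

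Choose $a'<a$, $b'>b$ and $L>\operatorname{diam}\Pi(A)$. Choose a point of $A$ at the height of $p$. Let $A_s$ be the image of $A$ under the $t$-preserving standard isometry that puts this point over $c(s)$. Then $p\in A_0$, and $A_s$ lies over $B(c(s),L)$. Apply Lemma 5 to the piece containing $p$.

In a generalized slab $\mathcal R$, lift $c$ to a path $\tilde c$ in $\mathcal R$ starting at $p$, and use $A_s=C(\tilde c(s))$. These annuli have uniformly bounded diameter. ∎

## 3. Comparison surfaces

**Lemma 7.** *Given $T$, there are $\nu_0>0$ and $\Lambda$ with the following property. Let $W=\{|t|\le T\}$ and $p=(z_0,t_0)\in W$, and let a tangent plane at $p$ with $|\nu|\le\nu_0$ be given. Then there exist a geodesic semicircle contained in $\{|z-z_0|\le\Lambda\operatorname{Im}z_0\}$, with signed distance function $\rho$ positive outside it, and a submersion $u$ from a neighbourhood of $W$ to $\mathbb R$, such that:*

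*(a) The level sets of $u$ are minimal. The level $\{u=0\}$ is tangent to the given plane at $p$. It is part of a connected minimal surface that lies over $\{|\rho|<1\}$ and is not contained in $W$.*

*(b) $u>0$ where $\rho\ge1$, and $u<0$ where $\rho\le-1$.*

*(c) If $\Sigma\subset W$ is a surface over $V$, then no component of $\Sigma\cap\{u\ne0\}$ lies over a band $\{\rho_1\le\rho\le\rho_2\}$ contained in $V$.*

*Proof.* We first work with the unit semicircle. Define $\rho,s,h$ by
$$\sinh\rho=\frac{|z|^2-1}{2y},\qquad s=\log\Big|\frac{z-1}{z+1}\Big|,\qquad h=t+2\tau\big(\arg(z-1)+\arg(z+1)\big).$$
Here $(\rho,s)$ are Fermi coordinates on $\mathbb H^2$, and
$$dx/y+d\arg(z-1)+d\arg(z+1)=\sinh\rho\,ds.$$
So the metric of $\mathbb E$ is
$$d\rho^2+\cosh^2\!\rho\,ds^2+\omega^2,\qquad\omega=dh-2\tau\sinh\rho\,ds.$$
The function $h-t$ on $\mathbb H^2$ has oscillation at most $4\pi|\tau|$ and gradient of norm at most $4|\tau|$.

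The surface $\rho=f(h)$ is minimal exactly when $f$ solves the Euler–Lagrange equation of
$$\int\sqrt{\cosh^2f+(\cosh^2f+4\tau^2\sinh^2f)\,f'^2}\;dh .$$
This is a regular second-order ODE, and $f\equiv0$ is a solution. Put $T'=2T+4\pi|\tau|$. Fix $\delta>0$ so small that, for $|\mu|\le\delta$, the solution with $f(0)=\delta$ and $f'(0)=\mu$ exists on $|h|\le T'+1$ and satisfies
$$|f|<1,\qquad 4|\tau|\,|f'|\cosh1<1.\tag{3.1}$$
Let $R_\mu=\{\rho=f(h),\ |h|<T'+1\}$.

*Matching the tangent plane.* The curve $R_\mu\cap\{h=0\}$ projects onto $\{\rho=\delta\}$, which is more than half of a Euclidean circle. Fix a compact symmetric subarc $\beta$ that is still more than a half circle.

Along this curve, a normal covector of $R_\mu$ is
$$d\rho-2\tau\mu\sinh\delta\,ds-\mu\,\omega.$$
After normalization, its vertical component depends only on $\mu$ and ranges over a neighbourhood of $0$. Its horizontal part makes an angle $O(|\mu|)$ with $d\rho$. So for small $\mu$, the horizontal part takes along $\beta$ every direction with nonnegative $dy$-component.

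Consequently, if $\nu_0$ is small, a standard isometry carries $p$ and the given plane to a point of some $R_\mu\cap\{h=0\}$ over $\beta$ and its tangent plane. Compactness of $\beta$ gives the constant $\Lambda$. We work in this position from now on. The slab $W$ has become a horizontal slab on which $|h|\le T'$.

*The function $u$.* Let $X=x\partial_x+y\partial_y$ be the generator of the dilations $(z,t)\mapsto(e^cz,t)$. Then
$$X(\sinh\rho)=\frac{|z|^2+1}{2y}\ge\frac{|z|}{y},\qquad |Xh|\le4|\tau|\frac{|z|}{y}.$$
By (3.1), $X(\rho-f(h))>0$ wherever $\rho=f(h)$. Along each dilation orbit in a slightly larger slab than $W$, the function $\rho-f(h)$ goes from $-\infty$ to $+\infty$. So each such orbit meets $R_\mu$ exactly once, transversally. Define $u(z,t)=c$ by the condition $(e^{-c}z,t)\in R_\mu$. This gives (a) and (b).

*Proof of (c).* We claim that $W\cap\{|\rho|\le C,\ |u|\ge c\}$ is compact for all $C,c>0$. On this set,
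$$\big||z|^2-1\big|\le2y\sinh C,\qquad\big||z|^2-e^{2u}\big|\le2ye^{u}\sinh1 .$$
Since $y\le|z|$, both $|z|$ and $e^{-u}|z|$ stay in compact subintervals of $(0,\infty)$. Hence $u$ is bounded. Combining the two inequalities gives $|e^{2u}-1|\le C'y$, so $y$ is bounded below. This proves the claim.

Suppose a component $D$ of $\Sigma\cap\{u\neq 0\}$ lies over a band contained in $V$. By the claim and properness, $|u|$ attains its maximum on $D$ along a nonempty compact set. By the maximum principle this set is open in $D$. So $D$ is a closed minimal surface, which is impossible. ∎

## 4. Proof of Theorem 1

Theorem 1 follows by applying Lemma 6 and the next proposition to the surface (2.1), with $b-a<\ell$.

**Proposition 8.** *Let $\Sigma$ be a surface of genus zero over a box $U$, with $|t|\le T$. If $\Sigma$ has coarse lifting, then over a smaller box it consists of finitely many graphs with $|\nu|>\nu_0$, where $\nu_0$ is the constant of Lemma 7.*

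*Proof.* It suffices to show that $|\nu|>\nu_0$ over a smaller box. Over that box $\Pi$ is then a proper local diffeomorphism to a simply connected domain, hence a trivial finite covering.

Suppose instead that there are points $p_k\in\Sigma$ with $\Pi(p_k)\to0$ and $|\nu(p_k)|\le\nu_0$. Let $\rho_k,u_k$ be given by Lemma 7 for the tangent plane at $p_k$. For each fixed $C$, the region $\{\rho_k\le C\}$ shrinks to the point $0$ in the Euclidean sense.

**Set-up.** After a dilation, $U=\{|x|<4,\ 0<y<1\}$. Consider the disjoint subsets
$$V=U\cap\{|x|<1\},\qquad S=U\cap\{x>2\}.$$
Let $L$ be the lifting constant. Choose $y_0<1/2$ so that every hyperbolic $L$-ball centred in $\{y\le y_0\}$ has Euclidean diameter less than $1/4$. Let $B_V\subset V$ and $B_S\subset S$ be the closed $L$-balls about $(0,y_0)$ and $(3,y_0)$. Their preimages in $\Sigma$ are compact.

Let $\mathcal C$ be the set of pieces over $S$ that have a point over $B_S$. This set is **finite**.

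Likewise, only finitely many pieces over $V$ have a point over $B_V$. In each of them, choose a compact connected set containing all its points over $B_V$. Let $K$ be the union of these sets.

After discarding finitely many $k$, we may assume that
$$\{\rho_k\le L+1\}\subset\{|x|<1/2,\ y<y_0\},\qquad u_k>0\ \text{ on }K.$$

By continuation and Lemma 7(a), $u_k$ does not vanish identically on $\Sigma$ near $p_k$. So a small disc of $\Sigma$ about $p_k$ is divided into at least four sectors, on which $u_k$ is alternately positive and negative.

**Step 1. All positive sectors at $p_k$ lie in one component of $\Sigma_V\cap\{u_k>0\}$.**

Let $D$ be the component containing a given positive sector. It lies over $\{\rho_k>-1\}$ and has points with $\rho_k<1$. By Lemma 7(c) and connectedness, it contains a point $q$ with $\rho_k(q)=L+1$.

Join $\Pi(q)$ to $(0,y_0)$ by the following path $c$. Follow the circular arc $\{\rho_k=L+1\}$ to its top, go straight up to $y=y_0$, and then move parallel to the $x$-axis. Then $N_L(c)\subset V\cap\{\rho_k>1\}$. The piece over $N_L(c)$ containing $q$ therefore lies in $D$. By coarse lifting, $D$ has a point over $B_V$.

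All the sectors belong to the same piece over $V$. The part of $K$ in that piece is connected, lies in $\{u_k>0\}$, and meets each such $D$. This proves Step 1.

**Step 2. Separating curves.**

By Step 1 there is a piecewise smooth Jordan curve $\Gamma_k\subset\Sigma_V$ that leaves $p_k$ through one positive sector, returns through another, and satisfies $u_k>0$ on $\Gamma_k\setminus\{p_k\}$. There is a negative sector on each side of $\Gamma_k$.

Since $\Sigma$ has genus zero, $\Gamma_k$ separates its component of $\Sigma$. So there is a locally constant function
$$w_k:\Sigma\setminus\Gamma_k\to\{0,1\}$$
that **takes both values on the negative sectors at $p_k$**.

Because $S\cap V=\emptyset$, the function $w_k$ is constant on each member of $\mathcal C$. There are only finitely many functions $\mathcal C\to\{0,1\}$. After passing to a subsequence, all the $w_k$ agree on $\mathcal C$.

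Fix $k$. Then choose $l>k$ so large that $\Gamma_k$ lies over $\{\rho_l>1\}$.

**Step 3. The contradiction.**

Let $Q$ be any negative sector at $p_l$, and let $D$ be the component of $\Sigma_V\cap\{u_l<0\}$ containing it. Then $D$ misses $\Gamma_l$. The connected set $D\cup\{p_l\}$ lies over $\{\rho_l<1\}$, so it misses $\Gamma_k$.

By Lemma 7(c), $\rho_l$ is unbounded below on $D$. If $r_l$ is the Euclidean radius of the semicircle, then $\sinh\rho_l\ge-r_l/(2y)$. Hence $D$ contains points $q$ with $y(q)$ arbitrarily small.

Let $c$ run from $\Pi(q)$ parallel to the $x$-axis to the line $x=3$, and then up this line to $(3,y_0)$. If $y(q)$ is small enough, the $L$-neighbourhood of the first part misses the compact set $\Pi(\Gamma_k\cup\Gamma_l)$. The $L$-neighbourhood of the second part lies in $S$, so it misses this set too.

By coarse lifting, $Q$ is joined within $\Sigma\setminus(\Gamma_k\cup\Gamma_l)$ to some $C_Q\in\mathcal C$. Therefore
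$$w_l(Q)=w_l(C_Q)=w_k(C_Q)=w_k(Q)=w_k(p_l).$$
The right-hand side does not depend on $Q$. This contradicts the choice of $w_l$. ∎

Conversely, a union of graphs clearly has coarse lifting. So for genus zero and bounded height, coarse lifting near an ideal point is equivalent to being a finite union of graphs near that point.

## 5. Proof of Theorem 2

The surface is graphical at every point of $\partial_\infty\Sigma$. Under the first hypothesis this is Theorem 1. Under the second it follows from Lemma 6 and Proposition 8, applied over a small box at each ideal point. The rest of the proof uses only this property and bounded height.

The set $\partial_\infty\Sigma$ is compact, so finitely many graphical neighbourhoods cover it. The part of $\Sigma$ outside them is compact. So $|\nu|\ge c>0$ over the exterior of a large disc, and there $\Pi$ is a proper local diffeomorphism, hence a finite covering. The part of $\Sigma$ over the closed disc is compact. This proves (1).

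If $\Sigma$ is embedded, ordering the sheets by height trivializes the covering. This proves (2).

In case (3), $\Sigma$ is connected and is a single graph outside a compact set. Suppose some fibre contains two points of $\Sigma$. By compactness there is a largest vertical distance $d>0$ between two such points. The vertical translate $\Sigma+d$ meets $\Sigma$, but $\Sigma+d'$ does not for $d'>d$. Since crossings persist under small translations, $\Sigma+d$ and $\Sigma$ coincide near an intersection point. Continuation gives $\Sigma+d\subset\Sigma$, which contradicts bounded height.

Thus $\Pi|_\Sigma$ is injective and proper. By invariance of domain it is a homeomorphism onto $\mathbb H^2$, so its Jacobian $\nu$ does not change sign. Since $\nu$ is a Jacobi function that is not identically zero, the strong maximum principle shows that it never vanishes. So $\Sigma$ is a smooth entire graph. ∎

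## 6. Proof of Theorem 3

Here $\tau=0$. Local Hausdorff convergence makes the family of closed subsets of $\mathbb H^2\times\mathbb R$ a compact metrizable space.

Call $Z$ a *minimal limit* if it is a limit of minimal surfaces $\Sigma_j$, where $\Sigma_j$ is a surface over a disc and these discs exhaust $\mathbb H^2$. We need a strong maximum principle for such sets. It is a special case of results in [W], and we include a proof.

**Lemma 9.** *Let $A$ be a connected embedded minimal surface without boundary, not necessarily complete. Suppose that near each point of $A$ the minimal limit $Z$ lies on one closed side of $A$. If $Z$ meets $A$, then $A\subset Z$.*

*Proof.* Otherwise some $p\in A\cap Z$ is a limit of points of $A\setminus Z$. Choose a small geodesic disc $\Delta\subset A$ about $p$ with $\partial\Delta\not\subset Z$. Use normal coordinates over $\Delta$ in which $Z$ lies on the nonnegative side.

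Take a smooth function $\varphi\ge0$ on $\partial\Delta$, not identically zero and supported in $\partial\Delta\setminus Z$. For small $\varepsilon,\delta\ge0$, the implicit function theorem gives a minimal graph $A(\varepsilon,\delta)$ over $\Delta$ with boundary values $\varepsilon\varphi-\delta$. By the maximum principle on the small disc, $A(0,\delta)$ has negative height for $\delta>0$, and $A(\varepsilon,0)$ has positive height over $p$ for $\varepsilon>0$.

Fix a small $\varepsilon>0$, and then $\delta>0$ so small that $A(\varepsilon,\delta)$ still has positive height over $p$. The discs $A(\varepsilon',\delta)$, $0\le\varepsilon'\le\varepsilon$, sweep out a neighbourhood of $p$. Their boundaries, together with $A(0,\delta)$, form a compact set disjoint from $Z$, and hence from $\Sigma_j$ for large $j$. By Lemma 5, $\Sigma_j$ misses all these discs. This contradicts $p\in Z$. ∎

The alternatives of Theorem 3 exclude each other. Indeed, under (i) each $D_j$ with $j$ large is a graph over $B_j$, so $Z$ would project onto $\mathbb H^2$.

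Suppose (i) fails. By §5, $\Sigma$ is not graphical at some $P\in\partial_\infty\Sigma$. We may assume that the maximal vertical segment through $P$ lies in $\{0\}\times[0,\pi]$. By (2.1), we get genus zero localizations $\Sigma'_j$ at $P$, over boxes $U_j$ shrinking to $0$, with $-1/j<t<\pi+1/j$.

**Step 1. Large holes.** We claim that there are a disc $B_j=B(q_j,3j)\subset U_j$ and a piece $D_j$ of $\Sigma'_j$ over $B_j$ that has a point over $B(q_j,j+1)$ but none over $B(q_j,j)$.

Suppose not. Given a path $c$ with $N_{3j}(c)\subset U_j$, choose points $c(0)=z_0,\dots,z_N=c(1)$ on it with consecutive distances less than $1$. A piece over $N_{3j}(c)$ with a point over $B(z_i,j)$ has a point over $B(z_{i+1},j+1)$, and hence one over $B(z_{i+1},j)$. By induction, $\Sigma_j'$ has coarse lifting with constant $3j$. Proposition 8 then makes $\Sigma$ graphical at $P$, a contradiction.

Take $p_j\in D_j$ over $B(q_j,j+1)$. Let $g_j$ send $\Pi(p_j)$ to $(0,1)$ and $q_j$ to $(0,e^{d_j})$, where $j\le d_j<j+1$. The discs $g_j(B_j)$ exhaust $\mathbb H^2$. The discs $g_j(B(q_j,j))$ eventually contain each compact subset of $\{y>e\}$. So a subsequence of $g_j(D_j)$ converges to a nonempty minimal limit
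$$Z_0\subset\{y\le e,\ 0\le t\le\pi\}.$$

**Step 2. Finding the parabolic catenoid.** Let $\mathcal Z$ be the set of limits of $x$-translates of $Z_0$. By a diagonal argument, each member of $\mathcal Z$ is a limit of a subsequence of the $D_j$, moved by horizontal isometries under which the $B_j$ exhaust $\mathbb H^2$.

Let $Y$ be the closure of the projection of $Z_0$ to the half-plane $\{(y,t):y>0\}$. Then $Y$ is also the union of the projections of the members of $\mathcal Z$. Put
$$\lambda=\sup\{y:(y,\pi/2)\in Y\},$$
with $\lambda=0$ if this set is empty.

Fix $0<\delta<\pi/2$. If $Y\cap\{t\le\pi/2\}$ is nonempty, the function $y/\sin(t+\delta)$ attains a maximum $c>0$ on it. Suppose the maximum is attained at a point with $t<\pi/2$. Then some $Z\in\mathcal Z$ touches the minimal surface
$$\{y=c\sin(t+\delta),\ -\delta<t<\pi/2\}$$
from one side. By Lemma 9, $Z$ contains this surface, which contradicts $t\ge0$ on $Z$.

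So the maximum is attained at $t=\pi/2$, and $c=\lambda/\cos\delta$. Letting $\delta\to0$, and arguing symmetrically for $t\ge\pi/2$, we get
$$y\le\lambda\sin t\quad\text{on }Y.$$
Since $Y$ is nonempty, $\lambda>0$ and $(\lambda,\pi/2)\in Y$. Hence some $Z\in\mathcal Z$ touches $\{y=\lambda\sin t,\ 0<t<\pi\}$ from one side, and contains it by Lemma 9. Dilating by $1/\lambda$ gives (ii). ∎

## 7. Proof of Theorem 4

Put $m=n-1$, and use half-space coordinates $(x,y)\in\mathbb R^m\times(0,\infty)$ on $\mathbb H^n$. The localization (2.1) works in every dimension.

In Steps 1 and 2, $\Sigma$ denotes one such localization. After an isometry, it is properly immersed without boundary over $U=\{|x|<4,\ y<1\}$ and satisfies $|t|\le a<\pi/(2m)$.

Fix $m<\alpha<\kappa<\pi/(2a)$, and put $\psi=\cos\kappa t$. This function is bounded below on $\Sigma$ by a positive constant. Since $t$ is harmonic on $\Sigma$,
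$$\Delta\psi=-\kappa^2|\nabla t|^2\psi.$$
For a function $\varphi$ on $\mathbb H^n$, minimality gives
$$\Delta\varphi=\Delta_{\mathbb H}\varphi-\operatorname{Hess}\varphi(N^h,N^h),$$
where $N^h$ is the horizontal part of the unit normal. Note that $|N^h|=|\nabla t|$.

Suppose $\varphi>0$ and $\operatorname{Hess}\varphi\le\alpha^2\varphi\,g_{\mathbb H}$. Then $v=\varphi/\psi$ satisfies
$$\operatorname{div}(\psi^2\nabla v)=\psi\Delta\varphi-\varphi\Delta\psi\ \ge\ \psi\,\Delta_{\mathbb H}\varphi+(\kappa^2-\alpha^2)\,\varphi\psi\,|\nabla t|^2.\tag{7.1}$$
We use two functions that satisfy this Hessian bound:

* $\varphi=e^{-\alpha r}$, for which $\Delta_{\mathbb H}\varphi=\alpha(\alpha-m\coth r)\varphi$;
* $\varphi=y^m$, for which $\Delta_{\mathbb H}\varphi=0$.

**Step 1. Doubling.** Choose $L>1$ with $m\coth(L-1)<\alpha$. Let $M(q)$ be the volume of the part of $\Sigma$ over $B(q,L)$. We claim that there are $L'\ge L+2$ and $C$, depending only on the constants fixed so far, such that
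$$M(q')\le C\,M(q)\quad\text{whenever }d(q,q')\le1\text{ and }B(q,L')\subset U.\tag{7.2}$$

Let $r=d(q,\cdot)$, $\varphi=e^{-\alpha r}$ and $\varepsilon=\frac12e^{-\alpha(L+1)}$. Choose $L'$ so that $v<\varepsilon$ for $r\ge L'-1$. Let $\chi(r)$ increase from $0$ on $r\le L-1$ to $1$ on $r\ge L$.

Multiply (7.1) by the compactly supported function $\chi\,(v-\varepsilon)_+$ and integrate by parts. Dropping a term of favourable sign, we get
$$c\int\chi\,(v-\varepsilon)_+\,\varphi\psi\ \le\ \int\psi^2\,v\,|\nabla v|\,|\nabla\chi|\ \le\ C\,M(q).$$
The integrand on the left is bounded below by a positive constant on $L\le r\le L+1$. So the volume over $B(q,L+1)$ is at most $C\,M(q)$, which proves (7.2).

Choose $y_0$ so that $B(q,L')\subset U$ for all $q\in U'=\{|x|\le3,\ y\le y_0\}$. A point $q\in U'$ is joined to $(0,y_0)$ within $U'$ by a path of length at most $C+\log(1/y(q))$. Iterating (7.2) gives $M(q)\le C\,y(q)^{-A}$ for some $A$. Each layer $U'\cap\{\delta\le y\le2\delta\}$ is covered by $O(\delta^{-m})$ balls of radius $L$ centred in the layer. Hence
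$$\int_{\Sigma_{U'}}y^\beta<\infty\quad\text{for all sufficiently large }\beta.\tag{7.3}$$

**Step 2. The sharp exponent.** Now take $v=y^m/\psi$. Then $v$ is comparable to $y^m$, and $|\nabla v|\le Cv$.

The ambient gradients of $t$ and $\log y$ are orthonormal, so $|\nabla t|^2+|\nabla\log y|^2\ge1$ on a hypersurface. Since $m\nabla\log y=\nabla\log v+\nabla\log\psi$, it follows that
$$|\nabla t|^2+|\nabla\log v|^2\ge c>0.\tag{7.4}$$

Let $\zeta(x,y)\in[0,1]$ be a Euclidean cutoff function, smooth up to $y=0$ and supported in $\{|x|<3,\ 0\le y<y_0\}$. Then $|\nabla\zeta|\le Cy$. Let $G\ge0$ be locally Lipschitz, nondecreasing, and zero near $0$. The function $\zeta G(v)$ has compact support in $\Sigma$. Testing (7.1) with it gives
$$\int\zeta\,y^m\Big(G(v)|\nabla t|^2+vG'(v)|\nabla\log v|^2\Big)\le C\int_{\operatorname{supp}\zeta}y^{m+1}G(v),\tag{7.5}$$
with $C$ independent of $G$.

First take $G=(v^\sigma-\varepsilon)_+$ with $\sigma>0$, and let $\varepsilon\downarrow0$. By monotone convergence and (7.4),
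$$\int\zeta\,y^\beta\le C_\beta\int_{\operatorname{supp}\zeta}y^{\beta+1}\qquad\text{for every }\beta=m(1+\sigma)>m.$$
Start from (7.3) with an integer exponent, and apply this inequality finitely many times with shrinking cutoffs. We find that $\int y^{m+1}<\infty$ over $\{|x|\le2,\ y\le y_0/2\}$.

Now choose $\zeta$ supported in this last region and equal to $1$ on $U''=\{|x|<1,\ y<y_0/4\}$. Take $G=\min\{1,(v/\varepsilon-1)_+\}$. The right side of (7.5) is bounded independently of $\varepsilon$. Letting $\varepsilon\downarrow0$ in the first term, and keeping $\varepsilon$ fixed in the second, we get
$$\int\zeta\,y^m|\nabla t|^2\le C,\qquad\int_{\{\varepsilon<v<2\varepsilon\}}\zeta\,y^m|\nabla\log v|^2\le C.$$
By (7.4), the volume of $\Sigma_{U''}\cap\{\varepsilon<v<2\varepsilon\}$ is at most $C/\varepsilon$ for every $\varepsilon>0$. Summing a geometric series gives
$$\operatorname{vol}\big(\Sigma_{U''}\cap\{y\ge\delta\}\big)\le C\delta^{-m}.\tag{7.6}$$

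**Step 3. Counting ends.** Return to the original hypersurface, and let $r$ be the distance to a fixed point of $\mathbb H^n$. Each localization provides a neighbourhood $U''\times(-a,a)$ of a point of $\partial_\infty\Sigma$. Finitely many of these neighbourhoods, each in its own coordinates, cover $\partial_\infty\Sigma$. The part of $\Sigma$ outside them is compact.

In each chart, $r-\log(1/y)$ is bounded on $U$. So (7.6) gives
$$\operatorname{vol}(\Sigma\cap\{r\le R\})\le C_0\,e^{mR}.$$

Let $K\supset\partial\Sigma$ be any compact subset of $\Sigma$, and let $E$ be an unbounded component of $\Sigma\setminus K$. Then $E$ accumulates at an ideal point in one of the chosen neighbourhoods. Let $E'$ be the part of $E$ in the corresponding localization.

For small $y_1$, the hypersurface $E'$ is properly immersed without boundary over $U\cap\{y<y_1\}$. So (7.2) holds for $E'$ at all points of the connected set $\{|x|\le3,\ y\le y_2\}$, if $y_2$ is small. The volume $M(q)$ of $E'$ is positive at some point of this set, and hence at every point.

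Thus $E'$ has a point over each such ball $B(q,L)$. By the monotonicity formula in a Cartan–Hadamard manifold, its volume over $B(q,L+1)$ is at least that of the Euclidean unit $n$-ball.

On the level $y=\delta\le y_2$ there are at least $c\,\delta^{-m}$ such points $q$ for which the balls $B(q,L+1)$ are disjoint. These balls lie in $\{r\le\log(1/\delta)+C\}$. Therefore
$$\liminf_{R\to\infty}e^{-mR}\operatorname{vol}(E\cap\{r\le R\})\ge c_0>0.$$
The constant $c_0$ depends only on the finite cover, and not on $K$ or $E$.

This gives the lower volume bound. It also shows that $\Sigma\setminus K$ has at most $C_0/c_0$ unbounded components, for every $K$. So $\Sigma$ has finitely many ends. ∎

## 8. Sharpness

* The parabolic catenoid $\mathcal P$ is an embedded disc. Its asymptotic boundary consists of two circles and one vertical segment of length exactly $\pi$, and it is vertical along a horocycle. So for $\tau=0$, Theorems 1 and 2 fail if segments of length $\pi$ are allowed.
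* For every $\tau$, the *tall rectangles* [C, §3] are embedded minimal discs of bounded height that are vertical along a divergent curve. Their vertical sides can have length arbitrarily close to $\ell$. So $\ell$ cannot be increased in Theorems 1 and 2.
* For $\tau=0$, a nonempty limit of horizontal isometric images of a tall rectangle is a congruent copy or a pair of horizontal planes. Tall rectangles therefore satisfy neither alternative of Theorem 3, and $\pi$ cannot be increased there.
* The helicoid in $\mathbb H^2\times\mathbb R$ has two helices as asymptotic boundary and contains a vertical line. So bounded height cannot be dropped from Theorem 2.
* With $m=n-1$, the hypersurfaces $\{y^m=j^{-1}\sin mt,\ 0<t<\pi/m\}$, $j=1,2,\dots$, are minimal and disjoint. Their union is a disconnected, properly embedded hypersurface in a slab of height $\pi/m$. It has infinitely many ends, and its volume growth is not $O(e^{mR})$. So both conclusions of Theorem 4 fail at the threshold.
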